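\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\graph}{graph}
\numberwithin{equation}{section}

\title{A short proof of Jankovi\'c's conjecture on rigid functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vertical rigidity of $f:\RR\to\RR$ means that the graphs of all the
functions $cf$, $c>0$, are isometric. Balka and Elekes confirmed
Jankovi\'c's conjecture that the only continuous examples are $a+bx$ and
$a+be^{kx}$, and showed that uncountably many values of $c$ suffice. We give
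a shorter proof of this result. A quadratic equation leaves at most eight
possibilities for the linear parts of the isometries, and one integration
then yields $f'=kf+m$. The same two steps also give Richter's extension to
sets of multipliers that generate a dense subgroup of $(0,\infty)$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC codes: Primary 26A99; Secondary 39B22, 51M99.}
\footnotetext{Key words: rigid function, isometry, chord, exponential,
differential equation.}}

\section{Introduction}

Stretching the curve $y=e^x$ vertically by a factor $c>0$ has the same effect
as sliding it to the left by $\log c$. A straight line also keeps its shape
under such a stretch, although it may turn. Cain, Clark and Rose \cite{CCR}
gave this behaviour a name.

\begin{definition}
We say that $f:\RR\to\RR$ is \emph{vertically rigid} if for each $c>0$ some
isometry $\varphi_c$ of the plane carries $\graph(cf)$ onto $\graph(f)$. If
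this is required only for the elements $c$ of a set $C\subset(0,\infty)$,
then, following \cite{BE}, we call $f$ \emph{vertically rigid for $C$}.
\end{definition}

Their paper records the following conjecture.

\begin{conjecture}[D.~Jankovi\'c]
The continuous vertically rigid functions are exactly the functions $a+bx$
and $a+be^{kx}$, where $a,b,k\in\RR$.
\end{conjecture}

Balka and Elekes \cite{BE} proved it, with any uncountable $C$ in place of
$(0,\infty)$. Richter \cite{Ri} then showed that it is enough for $C$ to
generate a dense subgroup of the multiplicative group $(0,\infty)$. Our aim
is to prove these known theorems more simply.

The proof in \cite{BE} has three stages. The isometries are first reduced to
translations, by studying the directions of the chords of the graph. This
uses a case analysis of limits, real analyticity, and two normalisations of
the isometries. Next, a commutation argument makes the translations
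horizontal. Finally, $f$ is normalised and shown to be positive and
multiplicative on a dense subgroup, and the theory of additive functions is
applied to its logarithm.

We keep from \cite{BE} the idea of comparing the lengths of arcs of chord
directions. It is noted there that a longer computation with derivatives
bounds by two the number of multipliers giving the same length. We get this
bound from the subtraction formula for the cotangent, and then only have to
follow the image of the vertical direction. (Isometries are sorted by that
image, for functions of two variables, in \cite[Section~5]{BE2}.) The main
saving comes afterwards: the second and third stages are dropped altogether,
since the equation $f(x+t)=\lambda f(x)+\mu$ can simply be integrated. This
is a classical device in the study of finite-dimensional translation
invariant spaces of functions, a subject for which we refer to \cite{AK}.
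No result of the cited papers is used in our proofs.

Section~\ref{s:main} contains the complete proof of the theorem of Balka and
Elekes. In Section~\ref{s:dense} we deduce Richter's theorem from the same
two steps. We know \cite{Ri} only from its abstract and from the account in
\cite{BE2}, so some details of our argument may overlap with his.
Section~\ref{s:open} recalls a question that the method leaves unanswered.

\section{Proof of Jankovi\'c's conjecture}\label{s:main}

\begin{theorem}[Balka and Elekes]\label{t:main}
Let $C\subset(0,\infty)$ be uncountable. A continuous function
$f:\RR\to\RR$ is vertically rigid for $C$ if and only if $f(x)=a+bx$ or
$f(x)=a+be^{kx}$ for some $a,b,k\in\RR$.
\end{theorem}

The conjecture is the case $C=(0,\infty)$. The listed functions are
vertically rigid: any two lines are isometric, and $f(x)=a+be^{kx}$ with
$k\neq0$ satisfies $cf(x)=f(x+\frac{\log c}{k})+(c-1)a$. For the converse we
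need one geometric and one analytic statement.

\begin{theorem}\label{t:eight}
Suppose that $f$ is continuous, not affine, and vertically rigid for a set
$C$ with at least three elements. Then the linear part of each $\varphi_c$
$(c\in C)$ is one of the eight maps
\[
(x,y)\mapsto(\pm x,\pm y),\qquad (x,y)\mapsto(\pm y,\pm x).
\]
\end{theorem}

\begin{proof}
The slopes $\frac{f(y)-f(x)}{y-x}$ $(x<y)$ form a continuous image of a half
plane, hence an interval. As $f$ is not affine, its endpoints satisfy
$-\infty\le p<q\le\infty$. So, in the circle $\RR/\pi\ZZ$ of directions of
lines, the chords of $\graph(cf)$ determine an arc $J_c$ running from
$\arctan(cp)$ to $\arctan(cq)$. For $c\in C$ the map $\varphi_c$ acts
isometrically on this circle and takes $J_c$ onto $J_1$. Writing $\theta$ for
the length of $J_1$, we obtain
\begin{equation}\label{e:length}
\arctan(cq)-\arctan(cp)=\theta\qquad(c\in C).
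\end{equation}
If $p$ and $q$ were both finite, then $0<\theta<\pi$, and taking cotangents
would give
\[
1+pq\,c^2=c\,(q-p)\cot\theta\qquad(c\in C).
\]
This equation in $c$ has at most two roots, a contradiction. So one of $p,q$
is infinite, and by \eqref{e:length} the other is infinite or zero. Thus the
vertical direction is an endpoint of $J_c$, and $\varphi_c$ takes it to an
endpoint of $J_1$, which is vertical or horizontal. The orthogonal maps that
do so are the eight listed.
\end{proof}

\begin{definition}
Let $T_f$ be the set of those $t\in\RR$ for which there are
$\lambda,\mu\in\RR$ with
\begin{equation}\label{e:shift}
f(x+t)=\lambda f(x)+\mu\qquad(x\in\RR).
\end{equation}
\end{definition}

Equivalently, the shift by $t$ maps the linear span of $1$ and $f$ onto
itself. Hence $T_f$ is a subgroup of $\RR$, and so it is cyclic or dense.

\begin{theorem}\label{t:ode}
If $f$ is continuous and $T_f$ is dense, then $f(x)=a+bx$ or
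$f(x)=a+be^{kx}$ for some $a,b,k\in\RR$.
\end{theorem}

\begin{proof}
Put $F(x)=\int_0^x f$, and let $W$ be the linear span of the functions $1$,
$x$ and $F$. For $t\in T_f\setminus\{0\}$, integrating \eqref{e:shift} from
$0$ to $x$ gives $F(x+t)=\lambda F(x)+\mu x+F(t)$. Therefore the function
\[
x\mapsto\frac{F(x+t)-F(x)}{t}
\]
belongs to $W$. As $t\to0$ through $T_f$, these functions converge pointwise
to $f$. A finite-dimensional space of functions is closed under pointwise
limits (coordinates in a basis are linear combinations of the values at
finitely many fixed points), so $f=kF+mx+n$ with constants $k,m,n$. Hence $f$
is differentiable and
\[
f'=kf+m.
\]
If $k=0$ then $f$ is affine. Otherwise $(f+\frac mk)e^{-kx}$ has derivative
zero, so $f(x)=-\frac mk+be^{kx}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $f$ be continuous, vertically rigid for $C$, and not affine. By
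Theorem~\ref{t:eight}, the $\varphi_c$ have the same linear part for all $c$
in an uncountable set $D\subset C$. Fix $d\in D$. For each $c\in D$ the map
$\varphi_d^{-1}\circ\varphi_c$ is a translation, say by $(t_c,s_c)$, that
takes $\graph(cf)$ onto $\graph(df)$. That is,
\[
d\,f(x+t_c)=c\,f(x)+s_c\qquad(x\in\RR),
\]
so $t_c\in T_f$. The $t_c$ are distinct, because $t_c=t_{c'}$ makes $(c-c')f$
constant. Thus $T_f$ is uncountable, hence dense, and Theorem~\ref{t:ode}
applies.
\end{proof}

\section{Sets generating a dense subgroup}\label{s:dense}

Uncountability was needed only in the last paragraph. Composing the maps
instead of counting them gives the sharp condition on $C$.

\begin{theorem}[Richter]\label{t:dense}
Theorem~\ref{t:main} remains true for every set $C$ that generates a dense
subgroup of $(0,\infty)$.
\end{theorem}

\begin{proof}
Let $f$ be continuous, vertically rigid for $C$, and not affine. By
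Theorem~\ref{t:ode} it suffices to prove that $T_f$ is not cyclic. We may
assume that $1\in C$ and that $\varphi_1$ is the identity. Then $C$ has at
least three elements, as it lies in no cyclic group. For $c\in C$ the map
$A_c(x,y)=\varphi_c(x,cy)$ takes $\graph(f)$ onto itself, and by
Theorem~\ref{t:eight} it is of one of the types
\[
\text{(I)}\quad(\pm x+u,\ \pm cy+v),\qquad
\text{(II)}\quad(\pm cy+u,\ \pm x+v).
\]
If $A_c$ and $A_d$ have the same type, then $A_d^{-1}\circ A_c$ has the form
$(\pm x+u,\ \pm\frac cd\,y+v)$. Its square has the form
$(x+t,\ (c/d)^2y+s)$ and preserves the graph, so
\begin{equation}\label{e:square}
f(x+t)=(c/d)^2f(x)+s\qquad(x\in\RR).
\end{equation}
Some two distinct elements $c,d\in C$ do give the same type. For them
$t\ne0$, since $f$ is not constant. Hence $T_f\neq\{0\}$.

Suppose first that every $A_c$ is of type (I), and that $T_f=t_0\ZZ$, where
$f(x+t_0)=\lambda_0f(x)+\mu_0$. Then $\lambda_0\ne0$, and
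$f(x+nt_0)-\lambda_0^nf(x)$ is constant for every $n\in\ZZ$. Comparing this
with \eqref{e:square} for $d=1$ shows that $c^2$ is an integer power of
$\lambda_0$ for every $c\in C$. So $C$ lies in the cyclic group generated by
$|\lambda_0|^{1/2}$, a contradiction.

Suppose now that some $A_c$ is of type (II). Then $c\neq1$, and $A_c^2$ is a
homothety of ratio $\pm c$. Using it or its inverse, we find $r,u,v$ with
$0<|r|<1$ and $f(rx+u)=rf(x)+v$ for all $x$. If $t$ satisfies
\eqref{e:shift}, then
\[
f(rx+u+rt)=rf(x+t)+v=\lambda f(rx+u)+(r\mu+v-\lambda v),
\]
so $rt\in T_f$. Thus $T_f$ has arbitrarily small nonzero elements, and it is
not cyclic.
\end{proof}

\begin{remark}
The condition on $C$ cannot be weakened; see \cite[Section~7]{BE} and
\cite{Ri}. Indeed, if $C\subset\{c_0^n:n\in\ZZ\}$, then
$f(x)=c_0^x\sin 2\pi x$ satisfies $f(x+n)=c_0^nf(x)$, so it is vertically
rigid for $C$. It is of neither listed form, since it is not monotone.
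\end{remark}

\section{Open questions}\label{s:open}

Continuity entered twice: it made the set of slopes an interval, and it
allowed us to recover $f$ as the derivative of its integral. Balka and Elekes
also treat measurable functions when the isometries are translations. For
general isometries they ask, among other things, the following
\cite[Question~7.1]{BE}.

\begin{question}
Must a Lebesgue measurable vertically rigid function agree almost everywhere
with some $a+bx$ or $a+be^{kx}$?
\end{question}

We do not know the answer. What is missing is a version of
Theorem~\ref{t:eight} for functions whose slopes need not form an interval.

\end{document}
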